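\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Hp}{\mathbb H^+}
\newcommand{\Hm}{\mathbb H^-}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}

\title[Teichm\"uller spaces over function lattices]{Pointwise estimates for pre-Schwarzian derivatives and Teichm\"uller spaces\\ over function lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsuzaki and Wei embedded the integrable Teichm\"uller space $T_p$, $p\geq1$, in an analytic Besov space by means of the pre-Schwarzian derivative. We replace their norm estimates by two pointwise inequalities. One is an Ahlfors--Weill theorem without a smallness assumption, in which the extension is also nearly extremal. We then determine exactly which Banach function lattices with the Fatou property can take the place of $L_p$ in the embedding theorem. On each of the resulting Teichm\"uller spaces, the Kobayashi and Teichm\"uller distances agree.
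\end{abstract}

\maketitle

\section{Introduction}

Many subspaces of the universal Teichm\"uller space $T$ are defined by a size condition on Beltrami coefficients. Square integrability for the hyperbolic area gives the Weil--Petersson class, and a Carleson measure condition gives the BMO Teichm\"uller space. For each such space, the first task of the complex-analytic theory is to read the condition off the associated conformal map, and so to embed the space in a Banach space of holomorphic functions.

The theory of the $p$-integrable Teichm\"uller space $T_p$ is due to Cui \cite{Cu}, Takhtajan and Teo \cite{TT}, and Shen \cite{Sh} for $p=2$, and to Guo \cite{Gu} and Tang and Shen \cite{TS} for $p\geq2$. Wei and Matsuzaki \cite{WM} treated its Bers embedding for all $p\geq1$. Let $M(\Hp)$ be the open unit ball of $L_\infty(\Hp)$, where $\mathbb H^\pm$ are the upper and lower half-planes. For $\mu\in M(\Hp)$, let $F^\mu$ be the quasiconformal homeomorphism of $\C$ that fixes $0$ and $1$, has dilatation $\mu$ on $\Hp$, and is conformal on $\Hm$. On $\Hm$, put
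$$
L(\mu)=\log (F^\mu)',\qquad S(\mu)=J(L(\mu)),\qquad\text{where } J(\Phi)=\Phi''-\tfrac12(\Phi')^2 .
$$
Matsuzaki and Wei \cite[Theorems 3.4, 3.10, 3.12, 5.1]{MW} proved for every $p\geq1$ that $L$ maps the $p$-integrable coefficients holomorphically into an analytic Besov space $\widehat{\mathcal B}_p(\Hm)$, that membership of $L(\mu)$ in this space characterizes $T_p$, and that the resulting pre-Bers embedding is equivalent under $J$ to the Bers embedding. Since then, Matsuzaki \cite{Ma} has described $T_p$ by Besov functions on the line for all $p\geq 1$, and Martin and Yao \cite{MY} have described it by mappings of finite distortion for $p>1$.

In this paper we derive the theorem of Matsuzaki and Wei from two inequalities that involve no function space, and we find the full range of spaces for which it holds. For $n\geq1$ and $z=x+iy$, $w=u+iv$ in $\Hp$, set
$$
D_n\Phi(z)=y^n\Phi^{(n)}(\bar z),\qquad P_nf(z)=y^n\int_{\Hp}\frac{f(w)}{|w-\bar z|^{n+2}}\,du\,dv .
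$$
Up to a constant factor, $P_2$ is the Berezin transform. Section \ref{2} contains the facts on function lattices and on $P_n$ that we need.

Section \ref{3} proves the first inequality (Theorem \ref{upper}):
\begin{equation}\label{I}
|D_nL(\mu)|\leq C_n\,P_n\Bigl(\frac{|\mu|}{1-|\mu|}\Bigr)\qquad\text{for all }\mu\in M(\Hp).
\end{equation}
The kernel is that of the derivative of $L$ at the origin, so it cannot be improved. Earlier pointwise bounds involve $|\mu|^2$. Astala and Zinsmeister \cite{AZ} bounded the Schwarzian derivative in terms of $(P_2|\mu|^2)^{1/2}$. Dyn'kin \cite{Dy} bounded the pre-Schwarzian derivative by the quadratic means of $\mu$ on disks of radius $t$, weighted by $(y/t)^{1-\|\mu\|_\infty}$; for $n=1$, \eqref{I} has $L_1$-means and the weight $y/t$. We deduce an estimate of the Besov norm of $L(\mu)$ with an absolute constant and with the optimal power of $1-|\mu|$ (Corollary \ref{Lp}).

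Section \ref{4} proves the second inequality, which is the main step (Theorem \ref{extension}). If $\|\mu\|_\infty\leq k<k'<1$, then the Teichm\"uller class of $\mu$ contains a coefficient $\nu$ with
\begin{equation}\label{II}
|\nu|\leq\min\bigl\{k',\ C(n,k,k')\,|D_nL(\mu)|\bigr\}\qquad\text{almost everywhere}.
\end{equation}
Both inequalities also hold with $y^2S(\mu)(\bar z)$ in place of $D_2L(\mu)$. The extensions of Ahlfors and Weill \cite{AW} and of Becker \cite{Be} give pointwise bounds of this kind when the Schwarzian or pre-Schwarzian derivative is small, and that of Becker and Pommerenke \cite{BP} gives one near the boundary when it is small there. No smallness is assumed in \eqref{II}. One cannot take $k'=k$.

Section \ref{5} treats the Teichm\"uller space $T_X$ of coefficients in a Banach function lattice $X\subset L_\infty(\Hp)$. If $P_nX\subset X$, then $T_X$ is characterized by the condition $D_nL(\mu)\in X$, and the pre-Bers embedding maps it homeomorphically onto a domain in the corresponding Banach space (Theorem \ref{embedding}). Conversely, if $X$ has the Fatou property, then the mere implication $\mu\in X\Rightarrow D_nL(\mu)\in X$ forces $P_nX\subset X$ (Theorem \ref{converse}). With $n=2$, this says that \emph{the theorem of Matsuzaki and Wei holds over such a lattice if and only if the Berezin transform preserves it}.

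Finally, Section \ref{6} shows that the Kobayashi distance of $T_X$ is the Teichm\"uller distance whenever $P_nX\subset X$ (Theorem \ref{kobayashi}). This was known for the little Teichm\"uller space \cite{EGL,HJW} and for some of its subspaces, including the Weil--Petersson and VMO spaces \cite{Ya,FH}. Our results apply to all rearrangement invariant Banach function spaces, to the Besov scale with independent smoothness and integrability exponents, and to the BMO Teichm\"uller space (Proposition \ref{examples}).

\section{Function lattices}\label{2}

We write $d$ for the distance of the metric $|dz|/y$ on $\Hp$, $\Delta(a,r)$ for its open disks, and $A_R=\{z\mid d(z,A)<R\}$ for $A\subset\Hp$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constant factors. The Bloch space $\mathcal B_\infty$ consists of the holomorphic functions $\Phi$ on $\Hm$, modulo constants, with $\|\Phi\|_{\mathcal B_\infty}=\|D_1\Phi\|_\infty<\infty$. Integration along vertical half-lines and the Cauchy estimates give
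\begin{equation}\label{bloch}
\|\Phi\|_{\mathcal B_\infty}\leq\|D_n\Phi\|_\infty\leq C_n\|\Phi\|_{\mathcal B_\infty}\qquad(\Phi\in\mathcal B_\infty).
\end{equation}

\begin{definition}
A {\it function lattice} is a complex Banach space $X\subset L_\infty(\Hp)$ with $\|\cdot\|_\infty\leq\|\cdot\|_X$ such that, for measurable $f$, the conditions $|f|\leq|g|$ and $g\in X$ imply $f\in X$ and $\|f\|_X\leq\|g\|_X$. It has the {\it Fatou property} if its closed unit ball is closed under almost everywhere convergence of sequences. It is {\it $n$-admissible} if $P_nX\subset X$. We set
$$
\mathcal B^n_X=\{\Phi\in\mathcal B_\infty\mid D_n\Phi\in X\},\qquad
\mathcal A_X=\{\Psi\in{\rm Hol}(\Hm)\mid y^2\Psi(\bar z)\in X\},
$$
with the norms $\|D_n\Phi\|_X$ and $\|y^2\Psi(\bar z)\|_X$.
\end{definition}

These two spaces are identified with closed subspaces of $X$; for $\mathcal B_X^n$ this uses \eqref{bloch}. Since $P_n$ is bounded on $L_\infty$, the closed graph theorem shows that it is bounded on every $n$-admissible lattice. For $X_p=L_p(y^{-2}dx\,dy)\cap L_\infty$, the spaces $\mathcal B^2_{X_p}$ and $\mathcal A_{X_p}$ are the spaces $\widehat{\mathcal B}_p(\Hm)$ and $\mathcal A_p(\Hm)$ of \cite{MW}, with equivalent norms; see \cite[Section 2]{MW}.

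If $s(z)=y^n|\Psi(\bar z)|$ with $\Psi$ holomorphic, the mean value inequality gives
\begin{equation}\label{mean}
s(a)\leq C(n,R)\,P_ns(z)\qquad\text{whenever } d(a,z)\leq R .
\end{equation}
Holomorphy of maps into $X$ will always be checked in the following way.

\begin{lemma}\label{holo}
Let $O$ be an open subset of a complex Banach space, and let $\Theta:O\to X$ be locally bounded. Suppose that for each $\xi\in O$ and each vector $\eta$ there are $r>0$ and $f\in X$ such that, for almost every $z$, the function $t\mapsto\Theta(\xi+t\eta)(z)$ is holomorphic and bounded by $f(z)$ on $|t|<r$. Then $\Theta$ is holomorphic.
\end{lemma}

\begin{proof}
The $j$-th Taylor coefficient in $t$ is bounded by $r^{-j}f$, so the Taylor series converges in $X$ for $|t|<r$. Thus $\Theta$ is G\^ateaux holomorphic and locally bounded, hence holomorphic \cite[Theorem 14.9]{Ch}.
\end{proof}

We next compare $P_n$ with the operator
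$$
\Pi_nf(z)=y^n\int_{\Hp}\frac{f(w)}{(w-\bar z)^{n+2}}\,du\,dv .
$$
The corresponding comparison for the Bergman projection on weighted Lebesgue spaces is due to B\'ekoll\'e and Bonami \cite{BB}. Rutsky \cite{Ru} proved results in the same spirit for singular integrals on lattices.

\begin{proposition}\label{positive}
If a function lattice $X$ has the Fatou property and $\Pi_n$ is bounded on $X$, then $X$ is $n$-admissible.
\end{proposition}

\begin{proof}
Let $\rho=2(n+2)$. The boxes $B_I=I\times[\rho|I|,2\rho|I|)$ over the dyadic intervals $I$ tile $\Hp$. Let $f_I$ be the mean of $f$ on $B_I$. Call $(I,I')$ {\it aligned} if one interval contains the other, or if they are adjacent and of equal length. For such a pair put $\ell=\max\{|I|,|I'|\}$. If $z\in B_I$ and $w\in B_{I'}$, then $|x-u|\leq2\ell$ and $\rho\ell\leq y+v\leq4\rho\ell$. Hence $|\arg(i/(w-\bar z))|\leq 1/(n+2)$, and
\begin{equation}\label{phase}
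{\rm Re}\,\frac{i^{n+2}y^n}{(w-\bar z)^{n+2}}\asymp\frac{|I|^n}{\ell^{n+2}} .
\end{equation}
For a set $\mathcal R$ of aligned pairs, define
$$
V_{\mathcal R}f=\sum_{(I,I')\in\mathcal R}\frac{|I|^n|I'|^2}{\ell^{n+2}}\,f_{I'}\one_{B_I}.
$$
Let $N$ be odd. We claim that $\|V_{\mathcal R}\|\lesssim\sqrt N$ on $X$ if every dyadic interval occurs exactly $N$ times as a first entry of $\mathcal R$, or if every one occurs exactly $N$ times as a second entry.

In the first case take independent random signs $b_{I'}$, and let $a_I$ be the sign of the sum of the $b_{I'}$ with $(I,I')\in\mathcal R$. In the second case exchange the roles of $a$ and $b$. The expectation $\mathbb E[a_Ib_{I'}]$ vanishes off $\mathcal R$. On $\mathcal R$ it equals $N^{-1}$ times the expected modulus of a sum of $N$ independent signs, so it is comparable to $N^{-1/2}$. Regard $a$ and $b$ as functions constant on the boxes. If $f\geq0$ is supported on finitely many boxes, \eqref{phase} gives
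$$
V_{\mathcal R}f\lesssim\sqrt N\,\bigl|\mathbb E[a\,\Pi_n(bf)]\bigr| .
$$
On any finite union of boxes the expectation is a finite average, and so has norm at most $\|\Pi_n\|\|f\|_X$. The Fatou property proves the claim.

Let $\widehat I$ be the parent of $I$ and let $I_\pm$ be its halves. Define positive operators by their values on $B_I$:
$$
V_1f=2^{-n}f_{\widehat I},\qquad V_2f=\tfrac14(f_{I_-}+f_{I_+}),\qquad V_0f=f_{I-|I|}+f_I+f_{I+|I|}.
$$
By the claim, $V_0$ is bounded, and $\|V+V^2+\dots+V^N\|\lesssim\sqrt N$ for $V=V_1,V_2$. Positivity gives
$$
\binom{N+1}{2}V^{N+2}\leq(V+V^2+\dots+V^N)^3 .
$$
Thus $\|V^{N+2}\|\lesssim N^{-1/2}$. Hence $V_1$ and $V_2$ have spectral radius less than $1$.

Given any $I$ and $I'$, the numbers $|w-\bar z|$ for $z\in B_I$, $w\in B_{I'}$ are mutually comparable. Choose a dyadic length $\ell$ that exceeds them and is comparable to them. The ancestors of $I$ and $I'$ of length $\ell$ are equal or adjacent. It follows that $P_nf\lesssim\sum_{j,l\geq1}V_1^jV_0V_2^lf$ for $f\geq0$, and this series converges in $X$.
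\end{proof}

\section{The pre-Schwarzian derivative map}\label{3}

To treat $L$ and $S$ together, we let $\mathcal D(\mu)$ stand for either of the functions
$$
D_nL(\mu)\quad(n\geq1)\qquad\text{or}\qquad y^2S(\mu)(\bar z),
$$
and we put $n=2$ in the second case. By the Koebe distortion theorem and \eqref{bloch}, $|\mathcal D(\mu)|$ is bounded by a constant depending only on $n$.

The next lemma is proved by the area method of Grunsky. Coefficient problems under a variable bound on the dilatation go back to K\"uhnau \cite{Ku}.

\begin{lemma}\label{coefficient}
Let $F$ be a quasiconformal homeomorphism of $\C$ with dilatation $\mu$. Suppose that $F(z)=z+a_2z^2+\cdots$ is conformal near $0$, and that
$$
\int_{\D}\frac{|\mu(w)|}{1-|\mu(w)|}\frac{du\,dv}{|w|^{n+2}}\leq1 .
$$
Then $a_2,\dots,a_{n+1}$ are bounded by a constant depending only on $n$.
\end{lemma}

\begin{proof}
The odd map $f(z)=\sqrt{F(z^2)}=z+\frac12a_2z^3+\cdots$ is quasiconformal on $\C$, and $\kappa(z)=|\mu_f(z)|$ equals $|\mu(z^2)|$. For $1\leq m\leq n$, the substitution $w=z^2$ gives
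\begin{equation}\label{half}
\int_\D\frac{\kappa}{1-\kappa}\frac{dx\,dy}{|z|^{2m+2}}=\frac12\int_\D\frac{|\mu|}{1-|\mu|}\frac{du\,dv}{|w|^{m+2}}\leq\frac12 .
\end{equation}
Let $h$ be the polynomial of degree $m$ in $1/f$ whose expansion at $0$ is $z^{-m}+O(z)$, and let $b_m$ be its coefficient of $z^m$. The coefficient of $z^l$ in $f^{-j}=z^{-j}(1+a_2z^2+\cdots)^{-j/2}$ involves only those $a_i$ with $2(i-1)\leq j+l$. Hence $b_m+\frac m2a_{m+1}$ is a universal polynomial in $a_2,\dots,a_m$. By induction, it suffices to bound $b_m$.

Put $\psi=z^{-m}-\bar z^m$ on $\D$ and $\psi=0$ elsewhere. Then $\omega=h-\psi$ is a continuous function of class $W^{1,2}$ on the sphere, so $\int_\C(|\omega_z|^2-|\omega_{\bar z}|^2)=0$. Outside $\D$ the integrand is the Jacobian of $h$, which is nonnegative. Therefore $\int_\D|\omega_z|^2\leq\int_\D|\omega_{\bar z}|^2$. On $\D$ we have
\begin{equation}\label{beltrami}
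\omega_{\bar z}=\mu_f\,(\omega_z-mz^{-m-1})+m\bar z^{m-1}.
\end{equation}
With $q=m(\kappa|z|^{-m-1}+1)$, convexity gives
$|\omega_{\bar z}|^2\leq(\kappa|\omega_z|+q)^2\leq\kappa|\omega_z|^2+q^2/(1-\kappa)$. Consequently,
\begin{equation}\label{energy}
\int_\D(1-\kappa)|\omega_z|^2\leq\int_\D\frac{q^2}{1-\kappa}.
\end{equation}

Since $\psi=0$ on $\partial\D$, the Stokes formula gives
$$
\int_{\varepsilon<|z|<1}d\omega\wedge d\psi=\int_{|z|=\varepsilon}\psi\,d\omega\longrightarrow2\pi i\,mb_m\qquad(\varepsilon\to0).
$$
We insert \eqref{beltrami} and note that $\bar z^{m-1}z^{-m-1}$ has mean zero on circles about $0$. This yields
$$
\pi b_m=\int_\D\Bigl((\bar z^{m-1}-\mu_fz^{-m-1})\,\omega_z+m\mu_fz^{-2m-2}\Bigr)dx\,dy .
$$
By the Cauchy--Schwarz inequality and \eqref{energy},
\begin{equation}\label{bm}
\pi|b_m|\leq\frac1m\int_\D\frac{q^2}{1-\kappa}+m\int_\D\frac{\kappa}{|z|^{2m+2}} .
\end{equation}
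By \eqref{half}, the right side is at most $2m(\pi+1)+m/2$.
\end{proof}

A change of scale turns this bound into a linear estimate.

\begin{theorem}\label{upper}
There is a constant $C_n$ depending only on $n$ such that every $\mu\in M(\Hp)$ satisfies
$$
|\mathcal D(\mu)|\leq C_n\,P_n\Bigl(\frac{|\mu|}{1-|\mu|}\Bigr)\qquad\text{on }\Hp .
$$
\end{theorem}

\begin{proof}
We may assume that $\mu\neq0$. Fix $\zeta\in\Hm$, and define $R>0$ by
$$
R^{-n}=\int_{\Hp}\frac{|\mu(w)|}{1-|\mu(w)|}\frac{du\,dv}{|w-\zeta|^{n+2}} .
$$
Lemma \ref{coefficient} applies to $F(w)=(F^\mu(\zeta+Rw)-F^\mu(\zeta))/(R(F^\mu)'(\zeta))$. The number $R^nL(\mu)^{(n)}(\zeta)=(\log F')^{(n)}(0)$ is a polynomial in $a_2,\dots,a_{n+1}$, so it is bounded in terms of $n$. For $n=2$ the same is true of $R^2S(\mu)(\zeta)=6(a_3-a_2^2)$.
\end{proof}

\begin{remark}
The variational formula \cite[Chapter V]{Ah} gives
\begin{equation}\label{linear}
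\frac{d}{dt}\Big|_{t=0}\mathcal D(t\nu)=-\frac{(n+1)!}{\pi}\,\Pi_n\nu .
\end{equation}
Hence any kernel for which Theorem \ref{upper} holds is at least $(n+1)!/\pi$ times the kernel of $P_n$. This bound is attained for $D_1L$ and for $S$. Indeed, \eqref{bm} used neither \eqref{half} nor the oddness of $f$. Apply it with $m=1$ to $f(Rz)/R$, divide by $R^2$, and let $R\to\infty$, to obtain $\pi|b_1|\leq\int_\C\kappa(1-\kappa)^{-1}|z|^{-4}$. The choices $f(z)=\sqrt{F(z^2)}$ and $f=F$ give the constants $2/\pi$ and $6/\pi$.
\end{remark}

\begin{corollary}\label{Lp}
There is an absolute constant $C$ such that, for $1\leq p<\infty$ and $\mu\in M(\Hp)$,
$$
\int_{\Hp}|D_2L(\mu)|^p\frac{dx\,dy}{y^2}\leq C^p\int_{\Hp}\frac{|\mu|^p}{1-|\mu|}\frac{dx\,dy}{y^2}.
$$
The same holds for $y^2S(\mu)(\bar z)$. For each $p$ and each $a<1$, both inequalities fail, whatever the constant, if $1-|\mu|$ is replaced by $(1-|\mu|)^a$.
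\end{corollary}

\begin{proof}
With respect to $y^{-2}dx\,dy$, the kernel of $P_2$ is symmetric, and $P_21=\pi/4$. Thus $P_2$ is a contraction on each $L_p(y^{-2}dx\,dy)$. Let $g$ be $|\mu|/(1-|\mu|)$ where $|\mu|>1/2$, and $0$ elsewhere. Theorem \ref{upper} and the universal bound for $\mathcal D(\mu)$ give
$$
|\mathcal D(\mu)|\lesssim\min\{1,\,2P_2|\mu|+P_2g\}\leq2P_2|\mu|+(P_2g)^{1/p}.
$$
Since $g\leq2^{p-1}|\mu|^p/(1-|\mu|)$, the inequalities follow.

For $0<k<1$, let $f_k(z)=z+k/z$ for $|z|\geq1$ and $f_k(z)=z+k\bar z$ for $|z|\leq1$. The dilatation $\mu_k$ of $f_k^{-1}(z-3i)$ has modulus $k$ on an ellipse of area $\pi(1-k^2)$ in $\{y\geq2\}$ and vanishes elsewhere. So $\int|\mu_k|^p(1-|\mu_k|)^{-a}y^{-2}\to0$ as $k\to1$. On $\Hm$ these maps converge locally uniformly to a translate of the inverse Joukowski map, for which neither $(\log F')''$ nor the Schwarzian derivative vanishes identically. Hence the left sides stay away from $0$.
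\end{proof}

\begin{remark}
The case $a=0$ shows that the constants in the bounds by $\|\mu\|_p$ in \cite[Proposition 3.1, Theorem 3.4]{MW} must be allowed to depend on $\|\mu\|_\infty$. This does not affect the local boundedness for which those bounds are used.
\end{remark}

\section{Quasiconformal extensions with pointwise bounds}\label{4}

Fix $0<k<1$ and one choice of $\mathcal D$. In this section $F$ is a conformal map of $\Hm$ that extends to a quasiconformal homeomorphism of $\C$ with dilatation $\mu$, where $\|\mu\|_\infty\leq k$. We write
$$
s=s_F=|\mathcal D(\mu)|,\qquad s_F^*(a)=\max_{d(z,a)\leq1}s_F(z).
$$
These functions depend only on $F|_{\Hm}$. We construct the extension in three steps. We first use an explicit formula where $s_F^*$ is small, then reduce the maximal dilatation near the remaining set, and finally remove the dilatation near the zeros of $s$.

Let $\Phi=\log F'$. When $\mathcal D=D_nL$, the explicit formula is
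$$
E_F(z)=F(\bar z)+\int_{\bar z}^z\exp\Bigl(\sum_{j=0}^{n-1}\frac{\Phi^{(j)}(\bar z)}{j!}(\zeta-\bar z)^j\Bigr)d\zeta\qquad(z\in\Hp).
$$
With $e_\Phi(z,t)=\exp\sum_{j=1}^{n-1}(2it)^jD_j\Phi(z)/j!$, direct computation gives
\begin{equation}\label{E}
\begin{gathered}
\frac{E_F(z)-F(\bar z)}{yF'(\bar z)}=2i\int_0^1e_\Phi(z,t)\,dt,\qquad \frac{\partial E_F(z)}{F'(\bar z)}=e_\Phi(z,1),\\
\frac{\bar\partial E_F(z)}{F'(\bar z)}=\frac{(2i)^nD_n\Phi(z)}{(n-1)!}\int_0^1t^{n-1}e_\Phi(z,t)\,dt .
\end{gathered}
\end{equation}
In the Schwarzian case we use the Ahlfors--Weill formula
$$
E_F(z)=F(\bar z)+\frac{2iyF'(\bar z)}{1-iy\Phi'(\bar z)},
$$
whose dilatation away from its poles is $-2y^2S(\mu)(\bar z)$. In all cases
\begin{equation}\label{muE}
|\bar\partial E_F/\partial E_F|\leq C_n\,s_F ,
\end{equation}
although $E_F$ need not be injective.

We also use the Beurling--Ahlfors extension
$$
\widetilde h(x+iy)=\frac12\int_0^1\bigl(h(x+ty)+h(x-ty)\bigr)dt+i\int_0^1\bigl(h(x+ty)-h(x-ty)\bigr)dt
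$$
of a quasisymmetric map $h$. It is a quasiconformal $C^1$-diffeomorphism of $\Hp$ whose maximal dilatation is bounded in terms of the quasisymmetry constant \cite[Chapter IV]{Ah}. It takes the identity to the identity and commutes with increasing affine maps. Locally uniform convergence of $h$ implies local $C^1$-convergence of $\widetilde h$. Let $g:\Hp\to F(\Hp)$ be conformal with $g(\infty)=\infty$, and put
$$
B_F=g\circ\widetilde h,\qquad h=g^{-1}\circ F|_{\mathbb R}.
$$
This extension of $F$ does not depend on the choice of $g$.

Let $\mathcal F_k$ be the family of the restrictions to $\Hm\cup\mathbb R$ of all maps $F$ as above with $F(-i)=-i$ and $F'(-i)=1$. It is compact under locally uniform convergence. The map $F\mapsto B_F$ is continuous from $\mathcal F_k$ to $C^1_{\rm loc}(\Hp)$. To see this for a convergent sequence $F_j$, write $F_j=g_j\circ H_j$ on $\Hp$, with $H_j$ normalized and uniformly quasiconformal self-maps of $\Hp$, and pass to subsequences along which $H_j$ and $g_j$ converge. Moreover, $s_F^*(i)$ is continuous on $\mathcal F_k$ and vanishes only at the identity. Indeed, a polynomial in $\mathcal B_\infty$ is constant, and a M\"obius map fixing $\infty$ is affine.

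For $a\in\Hp$ and a map $G$ associated with $F$, we put
$$
G_a(z)=\frac{G({\rm Re}\,a+z\,{\rm Im}\,a)-F(\bar a)}{F'(\bar a)\,{\rm Im}\,a}-i .
$$
Then $F_a\in\mathcal F_k$, $(E_F)_a=E_{F_a}$, $(B_F)_a=B_{F_a}$, and $s_{F_a}(z)=s_F({\rm Re}\,a+z\,{\rm Im}\,a)$.

\begin{lemma}\label{glue}
There are $\delta>0$ and $k_0<1$, depending only on $k$ and $n$, with the following property. Let $A=\{s_F^*\geq\delta\}$. Then $F|_{\Hm}$ has a quasiconformal extension $G$, of class $C^1$ on $\Hp$, such that
\begin{enumerate}
\item $|\mu_G|\leq k_0$ on $\Hp$, and $|\mu_G|\leq k$ off $A$;
\item $G=E_F$ on a neighborhood of $\Hp\setminus A_1$ in $\Hp$;
\item $|\partial G(z)|\asymp|F'(\bar z)|$ and $|G(z)-F(\bar z)|\lesssim y|F'(\bar z)|$ on $\Hp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. By compactness, there is $\delta>0$ such that, whenever $s_F^*(a)<\delta$, both $E_{F_a}$ and $B_{F_a}$ are within $\eta$ of the identity in the $C^1$-norm on the closure of $\Delta(i,1)$. Choose a smooth function $0\leq\chi\leq1$ with $\chi=1$ on $A_{1/4}$, $\chi=0$ off $A_{3/4}$, and $y|\nabla\chi|$ bounded by an absolute constant. Define
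$$
G=\chi B_F+(1-\chi)E_F ,
$$
with the understanding that $G=B_F$ on $A_{1/4}$.

For $a\notin A$, the value and the first derivatives of $G_a$ at $i$ are within $O(\eta)$ of those of the identity. For small $\eta$, it follows that $G$ is a local diffeomorphism at $a$, that (1) and (3) hold at $a$, and that $G(a)\in B_F(\Delta(a,1))$. Near a point of $A$ we have $G=B_F$, and (1) and (3) follow from the compactness of $\mathcal F_k$. Property (2) holds by construction.

Thus $B_F^{-1}\circ G$ is a local diffeomorphism of $\Hp$ into itself that moves each point a hyperbolic distance at most $1$. It is proper, hence a covering, and hence a diffeomorphism. It is quasiconformal and has the identity as its boundary values. Therefore $G$ is a quasiconformal extension of $F|_{\Hm}$.
\end{proof}

For the second step, write $K_f=(1+|\mu_f|)/(1-|\mu_f|)$ for the pointwise dilatation, and put
$$
Q_f(\xi)=\frac{(1+|\mu_f|^2)|\xi|-2\,{\rm Re}(\mu_f\xi)}{1-|\mu_f|^2}=|\xi|\,\frac{|1-\mu_f\xi/|\xi||^2}{1-|\mu_f|^2}\qquad(\xi\in\C).
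$$
This is positively homogeneous and $K_f$-Lipschitz in $\xi$. We use the following classical results on an arbitrary hyperbolic plane domain $V$; see \cite{St} and \cite{GL}. Two quasiconformal maps of $V$ onto the same domain are called {\it equivalent} if they are homotopic modulo the ideal boundary.

{\it The Reich--Strebel inequality.} If $f_1$ and $f_2$ are equivalent, then every integrable holomorphic function $\varphi$ on $V$ satisfies
\begin{equation}\label{RS}
\int_V|\varphi|\leq\int_VQ_{f_1}(\varphi)\cdot K_{f_2}\circ f_2^{-1}\circ f_1 .
\end{equation}

{\it The Hamilton--Krushkal condition.} Each equivalence class contains a map $f$ of least maximal dilatation. For this map, there are holomorphic functions $\varphi_j$ on $V$ with $\int_V|\varphi_j|=1$ and ${\rm Re}\int_V\mu_f\varphi_j\to\|\mu_f\|_\infty$.

Solving an extremal problem on a large subdomain is an idea from Strebel's theory of frame mappings, and it is used for asymptotically conformal maps in \cite{HJW}. Here the set to be corrected is arbitrary. We obtain a uniform statement by cutting off a quadratic differential and solving a $\bar\partial$-equation, in the spirit of McMullen \cite{Mc}.

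\begin{proposition}\label{local}
For $1\leq K<K'$ and $K_0\geq1$ there is $R=R(K,K',K_0)\geq1$ with the following property. Let $H$ be a $K_0$-quasiconformal self-homeomorphism of $\Hp$ whose boundary values have a $K$-quasiconformal extension. Suppose that $K_H\leq K$ almost everywhere off a set $A\subset\Hp$. Then these boundary values have a $K'$-quasiconformal extension $H'$ with $H'=H$ and $\mu_{H'}=\mu_H$ almost everywhere off $A_R$.
\end{proposition}

\begin{proof}
On each component $V$ of $A_R$, choose a map $H_V$ of least maximal dilatation $K_V\leq K_0$ equivalent to $H|_V$. Define $W=H^{-1}\circ H_V$ on each $V$, and let $W$ be the identity on the rest of $\C$. The map $W|_V$ lifts to a $K_0^2$-quasiconformal self-map of $\D$ with identity boundary values. By normality, it moves points by at most some $r_0=r_0(K_0)$ in the hyperbolic metric of $V$, and hence in that of any hyperbolic domain containing $V$. Applying this to $\C\setminus\{z_0,-i\}$ shows that $W$ is continuous at each $z_0\in\partial A_R$. Thus $W$ is a homeomorphism of $\C$ that is the identity on a closed set and $K_0^2$-quasiconformal off it. By the Bers--Rickman lemma \cite[Lemma 2]{DH}, such a map is quasiconformal, and its derivative is the identity almost everywhere on the closed set.

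So $H'=H\circ W$ is $K_0$-quasiconformal and has all the required properties, provided that $K_V\leq K'$ for every $V$. Suppose that $K_V>K'$ for some $V$. We show that this bounds $R$.

Write $Q=Q_{H'}$ and $k_V=(K_V-1)/(K_V+1)$, and take $\varphi_j$ on $V$ as in the Hamilton--Krushkal condition. Then
$$
\int_V\Bigl|\mu_{H'}\frac{\varphi_j}{|\varphi_j|}-k_V\Bigr|^2|\varphi_j|\leq2k_V^2-2k_V\,{\rm Re}\int_V\mu_{H'}\varphi_j\to0 .
$$
The function $|1-t|^2/(1-|t|^2)$ is Lipschitz on $|t|\leq k_V$ and equals $1/K_V$ at $t=k_V$. Hence
$$
\eta_j=\int_V\Bigl|Q(\varphi_j)-\frac{|\varphi_j|}{K_V}\Bigr|\to0 .
$$
Let $m_j$ be the integral of $|\varphi_j|$ over $V\cap A_{r_0+1}$. On the rest of $V$ we have $K_H\circ W\leq K$ almost everywhere. Inequality \eqref{RS} on $V$, for $H_V$ and $H$, gives
$1\leq(K+K_0m_j)/K_V+K_0\eta_j$. Therefore
\begin{equation}\label{mass}
\liminf m_j\geq(K'-K)/K_0 .
\end{equation}

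We may assume that $R>r_0+2$. Choose $0\leq\chi\leq1$ with $\chi=1$ on $A_{r_0+1}$, $\chi=0$ off $A_{R-1}$, and $y|\nabla\chi|\leq1/(R-r_0-2)$. Since $\chi$ vanishes near $\partial V\cap\Hp$, the function $\chi\varphi_j$, extended by zero off $V$, is locally Lipschitz on $\Hp$. Hence
$$
\psi_j(z)=(\chi\varphi_j)(z)-\frac1\pi\int_V\frac{\varphi_j(w)\bar\partial\chi(w)}{z-w}\Bigl(\frac{w-\bar w}{z-\bar w}\Bigr)^2du\,dv
$$
is holomorphic on $\Hp$. The integral of $v^2|z-w|^{-1}|z-\bar w|^{-2}$ over $z\in\Hp$ is finite, and by scaling it is a constant multiple of $v$. Thus
$$
\int_{\Hp}|\psi_j-\chi\varphi_j|\leq\varepsilon:=\frac{C}{R-r_0-2}
$$
with an absolute constant $C$. Let $t_j=\int_V\chi|\varphi_j|\geq m_j$. We apply \eqref{RS} on $\Hp$ to $H'$ and the given $K$-quasiconformal extension:
$$
t_j-\varepsilon\leq\int_{\Hp}|\psi_j|\leq K\int_{\Hp}Q(\psi_j)\leq K\Bigl(\frac{t_j}{K'}+\eta_j+K_0\varepsilon\Bigr).
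$$
Together with \eqref{mass}, this gives $(K'-K)^2/(K'K_0)\leq(1+KK_0)\varepsilon$. This is false once $R$ is large in terms of $K$, $K'$, and $K_0$.
\end{proof}

The third step rests on a local modification.

\begin{lemma}\label{hole}
For $1\leq K_1<K'$ there is $\theta>0$ with the following property. For every $K_1$-quasiconformal map $f$ of $\D$, there is a quasiconformal self-homeomorphism $W$ of $\D$, equal to the identity near $\partial\D$, such that $f\circ W^{-1}$ is $K'$-quasiconformal on $\D$ and conformal on $\theta\D$.
\end{lemma}

\begin{proof}
For $0<t<1/4$, let $g$ be the quasiconformal homeomorphism of $\C$ with dilatation $\mu_f\one_{t\D}$ such that $g(0)=0$ and $g(z)=z+O(1)$ at $\infty$. The maps $g(tz)/t$ are conformal off $\overline\D$ and lie in a compact family depending only on $K_1$. Hence $|g(z)-z|\leq Ct$ on $\C$ and $g(t\D)\supset ct\D$, where $C,c>0$ depend only on $K_1$. By the Cauchy estimate, $g'=1+O(t)$ on $|z|\geq1/2$.

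Fix a smooth function $\chi$ that equals $1$ on $|z|\leq2/3$ and $0$ on $|z|\geq3/4$, and put $W(z)=z+\chi(z)(g(z)-z)$. For small $t$, this is a local homeomorphism of $\C$ equal to the identity on $|z|\geq3/4$, and hence a homeomorphism. It has the same dilatation as $f$ on $t\D$, and $K_W=1+O(t)$ elsewhere. It remains to fix $t$ small in terms of $K_1$ and $K'$, and to put $\theta=ct$.
\end{proof}

We can now prove \eqref{II}.

\begin{theorem}\label{extension}
Let $0<k<k'<1$. There is a constant $C=C(n,k,k')$ such that, for every $\mu\in M(\Hp)$ with $\|\mu\|_\infty\leq k$, there is $\nu\in M(\Hp)$ with $F^\nu=F^\mu$ on $\Hm$ and
$$
|\nu|\leq\min\{k',\,C|\mathcal D(\mu)|\}\qquad\text{almost everywhere on }\Hp .
$$
\end{theorem}

\begin{proof}
Let $F=F^\mu$. Let $K<K'$ be the maximal dilatations corresponding to $k$ and $k'$, and put $K_1=(K+K')/2$. All constants below depend only on $n$, $k$, and $k'$. Take $A$ and $G$ from Lemma \ref{glue}, and apply Proposition \ref{local} to $g^{-1}\circ G$, where $g:\Hp\to F(\Hp)$ is conformal. We obtain $R\geq 1$ and a $K_1$-quasiconformal extension $G_1$ of $F|_{\Hm}$. By \eqref{muE},
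\begin{equation}\label{outside}
|\mu_{G_1}|\leq C_ns\qquad\text{almost everywhere off }A_R .
\end{equation}
If $A$ is empty, we are done.

Let $Z$ be the zero set of $s$. For $a\in A_{R+2}$, the map $F_a$ lies in the compact subset of $\mathcal F_k$ defined by $\max_{d(z,i)\leq R+3}s(z)\geq\delta$. On this subset, the holomorphic functions that define $s$ form a compact family not containing the zero function. The Hurwitz theorem therefore gives an integer $N\geq1$, and for each $\eta>0$ a number $c(\eta)>0$, such that every $a\in A_{R+2}$ satisfies
\begin{equation}\label{zeros}
\#\{b\in Z\mid d(a,b)\leq1\}\leq N,\qquad s(a)\geq c(\eta)\ \text{ if } d(a,Z)\geq\eta .
\end{equation}

Take $\theta$ from Lemma \ref{hole}, and put $\lambda=\min\{\theta,1\}/10$. For each $a\in Z\cap A_{R+1}$, the pigeonhole principle gives $r_a\in\{1,\lambda,\dots,\lambda^{N-1}\}$ such that
\begin{equation}\label{gap}
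b\in Z,\quad d(a,b)\leq r_a\quad\Longrightarrow\quad d(a,b)\leq\lambda r_a .
\end{equation}
Going through the $N$ possible radii in decreasing order, select a maximal disjoint subfamily of the disks $\Delta_a=\Delta(a,r_a/3)$. For each $b\in Z\cap A_{R+1}$, the disk $\Delta_b$ meets a selected $\Delta_a$ with $r_a\geq r_b$, and then $d(a,b)\leq\lambda r_a$ by \eqref{gap}.

Let $U\subset A_{R+2}$ be the union of $A_R$ and the selected disks. We claim that, if $z\in U$ and $d(z,b)<\lambda^N$ for some $b\in Z$, then $z\in\Delta(a,2\lambda r_a)$ for a selected $a$. If $z\in A_R$, then $b\in A_{R+1}$, and we have just found a selected $a$ with $d(a,b)\leq\lambda r_a$. If $z$ lies in a selected $\Delta_a$, then $d(a,b)<r_a$, and \eqref{gap} gives the same inequality. Since $\lambda^N\leq\lambda r_a$, the claim follows.

Under a conformal map of $\Delta_a$ onto $\D$ sending $a$ to $0$, the disk $\Delta(a,2\lambda r_a)$ becomes the disk of radius $\tanh(\lambda r_a)/\tanh(r_a/6)\leq\theta$. We modify $G_1$ on every selected disk by Lemma \ref{hole}. These disks are disjoint and locally finite, and their radii are bounded. So the result is a $K'$-quasiconformal map with the same boundary values. Let $\nu$ be its dilatation. Off $U$, it satisfies \eqref{outside}. At almost every point of $U$, either $\nu=0$, or $s\geq c(\lambda^N)$ by the claim and \eqref{zeros}. Hence $|\nu|\leq Cs$ almost everywhere.
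\end{proof}

\begin{remark}
The theorem fails for $k'=k$. The map $z+k\bar z$ on $\D$ is uniquely extremal for its boundary values, being a Teichm\"uller map of finite norm. Transfer the map $f_k$ of Corollary \ref{Lp} to the half-plane by M\"obius transformations. The only extension with $\|\nu\|_\infty\leq k$ then has $|\nu|=k$, whereas $s$ tends to $0$ at every real point.

Our constant $C$ comes from compactness and is not explicit. In the Schwarzian case it cannot be absolute, even if the bound $k'$ is dropped. Otherwise, by M\"obius invariance, the maps $e^{\pi rz}$ on $\D$, $1/2<r<1$, would extend to $3$-quasiconformal embeddings of one fixed larger disk. A subsequence would converge to an embedding as $r\to1$, contradicting $e^{\pi i}=e^{-\pi i}$.
\end{remark}

\section{Structures of Teichm\"uller spaces over function lattices}\label{5}

The space $T$ consists of the classes $[\mu]$ of coefficients with the same $F^\mu|_{\Hm}$. The Bers and pre-Bers embeddings are $\alpha([\mu])=S(\mu)$ and $\beta([\mu])=L(\mu)$. We use the classical fact that $S:M(\Hp)\to\mathcal A_{L_\infty}$ and $L:M(\Hp)\to\mathcal B_\infty$ are holomorphic, have open images, and admit local holomorphic right inverses; see \cite[Chapter V]{Le} and \cite[Section 5]{MW}.

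\begin{definition}
For a function lattice $X$, let $M_X=M(\Hp)\cap X$, which is open and convex in $X$. The {\it Teichm\"uller space over $X$} is $T_X=\{[\mu]\mid\mu\in M_X\}$ with the quotient topology.
\end{definition}

Theorem \ref{extension} gives $\beta(T)\cap\mathcal B^n_X\subset\beta(T_X)$ and $\alpha(T)\cap\mathcal A_X\subset\alpha(T_X)$ for every function lattice. For an admissible one, we can choose the coefficient holomorphically.

\begin{lemma}\label{section}
Let $X$ be $n$-admissible. Each $\Phi_0\in\beta(T)\cap\mathcal B^n_X$ has a neighborhood in $\mathcal B_X^n$ on which there is a holomorphic map $\tau$ into $M_X$ with $L\circ\tau={\rm id}$.
\end{lemma}

\begin{proof}
Let $\Phi_0=\log F_0'$, and take $A$ and $G$ for $F_0$ from Lemma \ref{glue} with $\mathcal D=D_nL$. By \eqref{mean}, $\one_{A_1}\lesssim P_n|D_n\Phi_0|$, so $\one_{A_1}\in X$.

Let $\Phi=\Phi_0+\Psi$, with $\Psi$ small in $\mathcal B^n_X$ and hence in $\mathcal B_\infty$. Since $\beta(T)$ is open, $\Phi=\log F'$ for a conformal map $F$ that extends quasiconformally to $\C$. On $\Hp$, define
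$$
G_\Phi(z)=E_F(z)+e^{\Psi(\bar z)}\bigl(G(z)-E_{F_0}(z)\bigr),\qquad\tau(\Phi)=\bar\partial G_\Phi/\partial G_\Phi .
$$
By \eqref{E} and Lemma \ref{glue}~(3), we have $|G-E_{F_0}|\lesssim y|F_0'(\bar z)|$. Differentiating, and using \eqref{E} and \eqref{bloch}, we find
$$
\Bigl|\frac{\partial G_\Phi}{F'(\bar z)}-\frac{\partial G}{F_0'(\bar z)}\Bigr|+\Bigl|\frac{\bar\partial G_\Phi}{F'(\bar z)}-\frac{\bar\partial G}{F_0'(\bar z)}\Bigr|\lesssim\|\Psi\|_{\mathcal B_\infty}.
$$
Since $|\partial G|\asymp|F_0'(\bar z)|$, it follows that $\|\tau(\Phi)-\mu_G\|_\infty\lesssim\|\Psi\|_{\mathcal B_\infty}$ for small $\Psi$. In particular, the maps $F^{\tau(\Phi)}$ are $K$-quasiconformal with a fixed $K$. Near the complement of $A_1$ we have $G_\Phi=E_F$. Therefore
$$
|\tau(\Phi)|\leq\one_{A_1}+C_n|D_n\Phi| .
$$
For each $z$, the value $\tau(\Phi)(z)$ is holomorphic in $\Phi$. By Lemma \ref{holo}, $\tau$ is holomorphic into $M_X$.

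It remains to prove that $L(\tau(\Phi))=\Phi$. Extend $G_\Phi$ by $F$ to $\Hm\cup\mathbb R$. By the Koebe theorem,
$$
|G_\Phi(z)-F(\bar z)|\lesssim y|F'(\bar z)|\lesssim|F(\bar z)-F(x)|\qquad(z\in\Hp).
$$
So $G_\Phi$ is continuous on $\C$ and has polynomial growth. Its derivatives on $\Hp$ are $O(|F'(\bar z)|)$, and hence are square integrable on bounded sets. Thus $G_\Phi$ is a $W^{1,2}_{\rm loc}$ solution on $\C$ of the Beltrami equation for $\tau(\Phi)$. By the Stoilow factorization \cite[Section 5.5]{AIM}, $G_\Phi=h\circ F^{\tau(\Phi)}$ with $h$ entire, and the growth bound makes $h$ a polynomial.

On $\Hm$ we have $\log h'\circ F^{\tau(\Phi)}=\Phi-L(\tau(\Phi))$. The Bloch norm $\varepsilon$ of this function tends to $0$ with $\Psi$, since $L$ is continuous into $\mathcal B_\infty$ and $L(\mu_G)=\Phi_0$. For $t\geq1$,
$$
|h'(F^{\tau(\Phi)}(-it))|\lesssim t^\varepsilon,\qquad|F^{\tau(\Phi)}(-it)|\gtrsim t^{1/K}.
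$$
If $\varepsilon<1/K$, the polynomial $h'$ is therefore constant, as required.
\end{proof}

\begin{theorem}\label{embedding}
Let $X$ be an $n$-admissible function lattice.
\begin{enumerate}
\item The map $L:M_X\to\mathcal B^n_X$ is holomorphic and has a local holomorphic right inverse at each point of its image. The pre-Bers embedding is a homeomorphism of $T_X$ onto the domain $\beta(T)\cap\mathcal B^n_X$ in $\mathcal B_X^n$.
\item If $0<k<k'<1$, $[\mu]\in T_X$, and $\|\mu\|_\infty\leq k$, then
$$
\|L(\mu)\|_{\mathcal B^n_X}\asymp\inf\{\|\nu\|_X\mid\nu\in[\mu]\cap X,\ \|\nu\|_\infty\leq k'\}.
$$
The constants depend only on $n$, $k$, $k'$, and the norm of $P_n$ on $X$.
\item If $n=2$, the same statements hold for $S$, $\alpha$, and $\mathcal A_X$, and the map $J:\beta(T_X)\to\alpha(T_X)$ is biholomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{upper}, $|\mathcal D(\mu)|\leq C_n(1-\|\mu\|_\infty)^{-1}P_n|\mu|$. Hence Lemma \ref{holo} shows that $L$ is holomorphic on $M_X$, and so is $S$ when $n=2$. This inequality and Theorem \ref{extension} give (2) and the equality $\beta(T_X)=\beta(T)\cap\mathcal B_X^n$, together with their Schwarzian versions. The images are open because $\beta(T)$ and $\alpha(T)$ are open, and they are connected because $M_X$ is connected. Lemma \ref{section} provides the right inverses, and $\beta^{-1}(\Phi)=[\tau(\Phi)]$ is continuous. This proves (1).

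Let $n=2$. Then $J=\alpha\circ\beta^{-1}$ is bijective, and it is holomorphic because it equals $S\circ\tau$ locally. Near a point of $\alpha(T_X)$ we have $J^{-1}=L\circ\sigma$, where $\sigma$ is a classical local right inverse of $S$ with $\|\sigma(\Psi)\|_\infty\leq k<1$. So $D_2J^{-1}(\Psi)(z)$ is holomorphic in $\Psi$ for each $z$. Theorems \ref{extension} and \ref{upper} give
$$
|D_2J^{-1}(\Psi)|\leq C(k)\,P_2\bigl(y^2|\Psi(\bar z)|\bigr).
$$
By Lemma \ref{holo}, $J^{-1}$ is holomorphic. The rest of (3) follows by composition.
\end{proof}

Thus $T_X$ is a complex Banach manifold. Its complex structure does not depend on the admissible $n$, because the projection $M_X\to T_X$ is holomorphic and has local holomorphic right inverses. We now show that admissibility is necessary for even the weakest of these conclusions.

\begin{theorem}\label{converse}
For a function lattice $X$ with the Fatou property and $n\geq1$, the following conditions are equivalent:
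\begin{enumerate}
\item $X$ is $n$-admissible;
\item $\beta$ is a homeomorphism of $T_X$ onto the open subset $\beta(T)\cap\mathcal B_X^n$ of $\mathcal B_X^n$;
\item $L(M_X)\subset\mathcal B^n_X$.
\end{enumerate}
For $n=2$, they are also equivalent to $S(M_X)\subset\mathcal A_X$.
\end{theorem}

\begin{proof}
By Theorem \ref{embedding}, it suffices to deduce (1) from $\mathcal D(M_X)\subset X$. We may assume that $X\neq\{0\}$. We shall prove that $\Pi_nf\in X$ for every $f\in X$ with $0\leq f\leq1/2$. Then $\Pi_n$ is bounded on $X$ by the closed graph theorem, and Proposition \ref{positive} applies. Since no continuity of $\mathcal D$ is assumed, we cannot simply differentiate at the origin.

First, the function $e(z)=y^n(1+|z|)^{-n-2}$ belongs to $X$. Take a nonzero $\nu\in X$ with $0\leq\nu\leq1/2$, supported in a disk so small that, for each $z$, the argument of $(w-\bar z)^{n+2}$ varies by at most $1$ on it. Then $|\Pi_n\nu|\asymp P_n\nu\asymp e$. By Theorem \ref{upper}, \eqref{linear}, and the Cauchy estimates in $t$,
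$$
\mathcal D(t\nu)=-\frac{(n+1)!}{\pi}\,t\,\Pi_n\nu+O(t^2e).
$$
So $e\lesssim|\mathcal D(t\nu)|$ for a small $t>0$, and $e\in X$.

Next, we find a point at which $\mathcal D$ can be differentiated. The set $Y=\{\mu\mid|\mu|\leq f\}$ is complete for the metric $\int_{\Hp}|\mu-\mu'|\exp(-|z|)\,dx\,dy$. Convergence in $Y$ implies locally uniform convergence of $F^\mu$ \cite[Section 5.3]{AIM}. By the Fatou property, the sets $\{\mu\in Y\mid\|\mathcal D(\mu)\|_X\leq m\}$ are closed. By the Baire theorem, one of them contains a ball, with center $\mu_0$ say. Choose a large closed hyperbolic disk $\Omega\subset\Hp$, and put $\mu_1=\mu_0\one_\Omega$. Then
$$
\|\mathcal D(\mu_1+\nu)\|_X\leq m\qquad\text{whenever }|\nu|\leq f\one_{\Hp\setminus\Omega}.
$$
By the Cauchy integral formula and the Fatou property, the derivative of $\mathcal D(\mu_1+t\nu)$ at $t=0$ also has norm at most $m$.

Let $F$ be $F^{\mu_1}$, composed with an affine map so that $F(w)=w+O(1/w)$. It is conformal off $\Omega$. By the variational formula, the derivative just considered is $-\frac{(n+1)!}{\pi}\Pi'\nu$. Here $\Pi'\nu(z)=y^n\int\mathcal K(\bar z,w)\nu(w)\,du\,dv$, where $\mathcal K(\zeta,w)$ is
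$$
\frac{2}{(n+1)!}\,\partial_\zeta^{\,n-1}\frac{F'(\zeta)F'(w)^2}{(F(w)-F(\zeta))^3}\qquad\text{or}\qquad\frac{F'(\zeta)^2F'(w)^2}{(F(w)-F(\zeta))^4}
$$
for $L$ and for $S$, respectively. This has the following consequence.

\smallskip
$(*)$ Let $B\subset\Hp\setminus\Omega$ and $B'\subset\Hp$. Suppose that $\gamma(z,w)=\sum_la_l(z)b_l(w)$ on $B'\times B$, with $\sum_l\sup|a_l|\sup|b_l|\leq c$. Then the function $\one_{B'}(z)\,y^n\int_B\gamma(z,w)\mathcal K(\bar z,w)f(w)\,du\,dv$ belongs to $X$ and has norm $O(cm)$.
\smallskip

Indeed, this function is $\sum_l\one_{B'}a_l\,\Pi'(\one_Bb_lf)$. We use $(*)$ to pass from $\Pi'$ to $\Pi_n$. The function $q(\zeta,w)=(w-\zeta)^{n+2}\mathcal K(\zeta,w)$ is holomorphic on $(\widehat\C\setminus\Omega)\times(\C\setminus\Omega)$ and equals $1$ on the diagonal. Near infinity,
$$
F'(w)=1+O(|w|^{-2}),\qquad\frac{F(w)-F(\zeta)}{w-\zeta}=1+O(|w\zeta|^{-1}).
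$$
For large $|w|$, the Leibniz rule and the Cauchy estimates in $\zeta$ therefore give
\begin{align}
|q(\zeta,w)-1|&\lesssim|w|^{-2}&&(|\zeta|\geq|w|/16),\label{near}\\
|\mathcal K(\zeta,w)-(w-\zeta)^{-n-2}|&\lesssim|w|^{-3}(1+|\zeta|)^{-n-1}&&(\zeta\in\Hm,\ |\zeta|\leq|w|/2).\label{far}
\end{align}

Fix a large $j_0$. For $j\geq j_0$, let $f_j$ be the restriction of $f$ to $2^j\leq|w|<2^{j+1}$, and put $f_\infty=\sum_{j\geq j_0}f_j$. By \eqref{near}, $1/q-1$ is holomorphic and $O(4^{-j})$ on
$$
\{2^{j-2}<|\zeta|\leq\infty\}\times\{2^{j-1}<|w|<2^{j+2}\}.
$$
Its Laurent expansion and $(*)$ show that $\one_{\{|z|\geq2^{j-1}\}}(\Pi_n-\Pi')f_j$ has norm $O(4^{-j})$ in $X$. By \eqref{far},
$$
\sum_{j\geq j_0}\one_{\{|z|<2^{j-1}\}}|(\Pi_n-\Pi')f_j|\lesssim e .
$$
Since $\Pi'f_\infty\in X$, we obtain $\Pi_nf_\infty\in X$.

Finally, divide $\Hp\cap\{|w|<2^{j_0}\}$ into finitely many sets $B$ of two kinds. A set of the first kind is relatively compact in $\Hp$, and then $|\Pi_n(\one_Bf)|\lesssim e$. A set of the second kind lies in a disk $|w-x_0|<r$ with $x_0\in\mathbb R$, where $r$ is so small that $1/q$ is holomorphic on the bidisk of radius $3r$ about $(x_0,x_0)$. On $|z-x_0|<2r$ we apply $(*)$ to the Taylor series of $1/q$, and elsewhere $|\Pi_n(\one_Bf)|\lesssim e$. Thus $\Pi_n(\one_Bf)\in X$ for each $B$, and $\Pi_nf\in X$.
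\end{proof}

\section{Invariant distances and examples}\label{6}

Let $H(\mu)$ be the quasiconformal self-homeomorphism of $\Hp$ with dilatation $\mu$ that fixes $0$, $1$, and $\infty$. The Teichm\"uller distance $d_T([\mu_1],[\mu_2])$ is the logarithm of the least maximal dilatation of an extension of $H(\mu_2)\circ H(\mu_1)^{-1}|_{\mathbb R}$. We define Kobayashi distances using the metric of curvature $-1$ on $\D$. By the theorem of Royden and Gardiner, $d_T$ is the Kobayashi distance of $T$; see \cite{GL}.

\begin{theorem}\label{kobayashi}
If $X$ is $n$-admissible for some $n$, then the Kobayashi distance of $T_X$ is the restriction of $d_T$.
\end{theorem}

\begin{proof}
The inclusion $T_X\to T$ is holomorphic, so the Kobayashi distance of $T_X$ is at least $d_T$. For the converse, take two points of $T_X$. By Theorems \ref{extension} and \ref{embedding}, they have representatives $\mu_1,\mu_2$ with $|\mu_j|\lesssim s_j$, where $s_j=|D_nL(\mu_j)|\in X$. Put $H_1=H(\mu_1)$ and $H=H(\mu_2)\circ H_1^{-1}$. Then $|\mu_H\circ H_1|\leq|\mu_1|+|\mu_2|$.

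Let $K'>K>\exp d_T([\mu_1],[\mu_2])$. For a small $\delta>0$ and $A=\{s_1+s_2\geq\delta\}$, we have $K_H\leq K$ almost everywhere off $H_1(A)$. Proposition \ref{local} gives $\nu\in[\mu_H]$ with $\|\nu\|_\infty\leq k'=(K'-1)/(K'+1)$ and $\nu=\mu_H$ off $(H_1(A))_R$. Since $H_1$ is a quasi-isometry for $d$, this last set lies in $H_1(A_{R'})$ for some $R'$. By \eqref{mean},
$$
|\nu\circ H_1|\leq\one_{A_{R'}}+|\mu_1|+|\mu_2|\lesssim P_n(s_1+s_2)\in X .
$$
For $t\in\D$, the dilatation of $H(t\nu/k')\circ H_1$ has the form
$$
\mu(t)=\frac{\mu_1+t\widetilde\nu}{1+t\bar\mu_1\widetilde\nu},\qquad|\widetilde\nu|=|\nu\circ H_1|/k' .
$$
It is bounded by $|\mu_1|+|\widetilde\nu|\in X$. By Lemma \ref{holo}, $t\mapsto[\mu(t)]$ is a holomorphic map of $\D$ into $T_X$. It takes $0$ to $[\mu_1]$ and $k'$ to $[\mu_2]$. So the Kobayashi distance between these points is at most $\log K'$, which can be taken arbitrarily close to their Teichm\"uller distance.
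\end{proof}

We end with three families of lattices, all of which have the Fatou property. In each case $X=Y\cap L_\infty$ carries the sum of the two norms.

\begin{proposition}\label{examples}
{\rm (i)} If $Y$ is a rearrangement invariant Banach function space for the hyperbolic area, then $X$ is $2$-admissible.

{\rm (ii)} Let $1\leq p,q\leq\infty$ and $\sigma>-1$, and let $\|f\|_Y$ be the norm of $y^{-\sigma}\|f(\cdot+iy)\|_{L_p(\mathbb R)}$ in $L_q(dy/y)$. Then $X$ is $n$-admissible if and only if $\sigma<n$.

{\rm (iii)} Let $\|f\|_Y^2=\sup_I|I|^{-1}\int_{I\times(0,|I|)}|f|^2y^{-1}dx\,dy$, where $I$ ranges over the bounded intervals. Then $X$ is $n$-admissible for every $n\geq1$.
\end{proposition}

\begin{proof}
(i) The operator $P_2$ is bounded on $L_1(y^{-2}dx\,dy)$ and on $L_\infty$. By Calder\'on's interpolation theorem \cite[Theorem III.2.2]{BS}, it is bounded on $Y$.

(ii) The Minkowski inequality gives
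$$
\|P_nf(\cdot+iy)\|_{L_p}\lesssim\int_0^\infty\frac{y^nv}{(y+v)^{n+1}}\,\|f(\cdot+iv)\|_{L_p}\frac{dv}{v}.
$$
After the weights are inserted, this is a multiplicative convolution with $t^{n-\sigma}(1+t)^{-n-1}$, which lies in $L_1(dt/t)$ for $-1<\sigma<n$. Conversely, $P_nf\gtrsim y^n$ near $0$ for every nonzero $f\geq0$. This excludes $\sigma>n$, and also $\sigma=n$ when $q<\infty$. If $\sigma=n$ and $q=\infty$, then $f=y^n\one_{\{|z|<1\}}$ lies in $X$, while $P_nf\gtrsim y^n\log(1/y)$ near $0$.

(iii) Since $P_n\leq P_1$, we may take $n=1$. By the Cauchy--Schwarz inequality, $|P_1f|^2\lesssim P_1|f|^2$. Let $S_j$ be the square over the interval $2^jI$ concentric with $I$. The integral $\int_{S_0}|w-\bar z|^{-3}dx\,dy$ is $O(1/v)$ for all $w$, and it is $O(4^{-j}/v)$ for $w\in S_{j+1}\setminus S_j$. Hence
$$
\int_{S_0}|P_1f|^2\frac{dx\,dy}{y}\lesssim\sum_{j\geq0}4^{-j}\int_{S_{j+1}}|f|^2\frac{du\,dv}{v}\lesssim|I|\,\|f\|_Y^2 .\qedhere
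$$
\end{proof}

Family (i) includes the Orlicz spaces and the normable Lorentz spaces $L_{p,q}$. In family (ii), $\mathcal B_X^n$ consists of the Bloch functions in the homogeneous analytic Besov space $\dot B^\sigma_{p,q}$. The space $T_p$ is the case $q=p$, $\sigma=1/p$. There the condition $\sigma<n$ says that one derivative suffices for $p>1$ and two are needed for $p=1$, which is the distinction made in \cite{MW}. In case (iii), $T_X$ is the BMO Teichm\"uller space, whose characterization is due to Astala and Zinsmeister \cite{AZ}. Theorems \ref{embedding} and \ref{kobayashi} add that each of its points has nearly extremal representatives satisfying the Carleson condition, and that its Kobayashi distance is $d_T$.

\end{document}
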